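\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}\def\NN{\mathbb{N}}
\def\1{\mathds{1}}\def\ti{\to\infty}
\def\e{\varepsilon}\def\ph{\varphi}\def\r{\varrho}\def\s{\sigma}
\def\o{\omega}\def\O{\Omega}\def\L{\Lambda}\def\D{\Delta}\def\Th{\Theta}
\def\sD{\mathsf{D}}\def\sB{\mathsf{B}}\def\cF{\mathcal{F}}
\def\sG{\mathscr{G}}\def\sM{\mathscr{M}}\def\cP{\mathscr{P}}
\def\br{\mathbf{r}}\def\tmp{\mathrm{tp}}
\def\inn{\mathrm{in}}\def\out{\mathrm{out}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{\textbf{The variational principle for bounded Delaunay interactions
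holds precisely up to dimension three}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stationary Gibbs point processes of finite intensity on $\RR^d$ whose
energy is the sum of a bounded potential over the Delaunay tiles. In the plane
we show, for every such potential and every activity, that these processes are
exactly the minimisers of the free energy density, and that all of them are
tempered. This answers a question of Dereudre and Georgii. We also find the exact
exponential rate of their void probabilities. The same results hold in
dimension three, under a stability condition which all nonnegative potentials
satisfy. In each dimension $d\ge4$ we construct a bounded nonnegative potential
with a stationary Gibbs process that is neither a minimiser nor tempered.
\end{abstract}

\section{Introduction}

Equilibrium for an infinite particle system can be described locally, by the
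conditional distributions in bounded regions, or globally, by the minimality of
the free energy per volume. The variational principle asserts that both
descriptions single out the same stationary point processes. We consider this
principle for systems in which each simplex of the Delaunay tessellation
contributes a bounded amount of energy. Such an interaction has no fixed range.
A large hole in the configuration couples all particles on its rim, and the
energy needed to insert a single particle is in general unbounded in both
directions.

The planar case was studied by Dereudre and Georgii \cite{DG}. By their
Theorem~3.3, all minimisers of the free energy density are Gibbs measures, and a
stationary Gibbs measure is a minimiser provided it is \emph{tempered}, which
means that the typical circumdisc has finite mean area. They verified this
proviso for potentials which, on triangles of large circumradius, are an
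increasing function of that radius \cite[Theorem 3.4]{DG}. They expected it to
hold for all bounded potentials, but had to leave open even the existence of one
tempered Gibbs measure. Since then, the existence of Gibbs measures has been
obtained for much more general geometric interactions in any dimension
\cite{DDG}. The variational principle has been established for interactions of
finite range \cite{D16}, and for a depletion model with hard balls of unbounded
random size \cite{JKSZ}. The last two results do not cover Delaunay interactions
of unbounded range.

In this paper we settle the problem and determine the role of the dimension. In
the plane, the variational principle holds for every bounded potential, and
every stationary Gibbs measure is tempered. In fact, the probability of an empty
cube decays exponentially in its volume, at a rate given by the pressure. All
this remains true for stable potentials in dimension three, although $n$ points
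can then span of the order of $n^2$ tiles. From dimension four on, the
variational principle is false, even for bounded nonnegative potentials.

The positive results rest on a screening construction. We decouple the inside of
a cube from the outside by adding particles whose spacing grows with the
distance from the boundary, a device borrowed from graded mesh generation
\cite{BEG,Rup}. For $d\le3$ the cost of the screen is linear in the number of
particles it touches. Void probabilities are then estimated by passing to larger
and larger cubes, in the spirit of Ruelle's superstability estimates \cite{Rue}.
The counterexample starts from the familiar fact that points on two skew
segments have quadratically many Delaunay edges; see \cite{Eri}. For $d\ge4$
such segments can be chained into cables which contain few particles but are
expensive to cut. A tree of these cables transmits the boundary condition to all
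of the bulk.

We emphasise that all potentials in this paper are bounded and all point
processes have finite intensity. In particular, we do not treat hard-core
constraints on the shape of the tiles.

\section{Preliminaries}

\subsection{Configurations and Delaunay tessellations}

Let $d\ge2$, and let $\O$ be the space of locally finite subsets of $\RR^d$. For
$\o\in\O$ and Borel $\L\subset\RR^d$ we put $\o_\L=\o\cap\L$ and
$N_\L(\o)=\card\o_\L$. The counting variables generate the $\s$-algebra $\cF$,
and those in $\L$ generate $\cF_\L$. A function is \emph{local} if it is
$\cF_\L$-measurable for some bounded $\L$. For $s>0$ let
$\L_s=\left]-s/2,s/2\right[^{\,d}$. An index $\L_s$ is abbreviated to $s$.

A \emph{tile} is a set $\tau$ of $d+1$ affinely independent points, which we
identify with the simplex it spans. Its open circumball $B(\tau)$ has centre
$c(\tau)$, radius $\r(\tau)$ and closure $\bar B(\tau)$. The Delaunay tiles of
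$\o$ form the set
\[
\sD(\o)=\big\{\tau:\ \bar B(\tau)\cap\o=\tau\big\}.
\]
We call $\o$ \emph{generic} if no $d+1$ of its points lie on a hyperplane and no
$d+2$ on a sphere. Gibbs measures and measures of finite entropy density are
concentrated on generic configurations, so the tie-breaking rule used in
\cite{DG} would lead to the same results.

Let $\O^*$ be the set of \emph{admissible} configurations, those which meet every
open half-space. Large balls that meet a fixed bounded set accumulate at
half-spaces or at $\RR^d$. Hence, for $\o\in\O^*$ and bounded $\L$,
\begin{equation}\label{eq:adm}
\text{the balls that meet $\L$ and avoid $\o_{\L^c}$ have bounded radii.}
\end{equation}
For generic $\o\in\O^*$, $\sD(\o)$ is a locally finite face-to-face tessellation
of $\RR^d$; see \cite[Section 10.2]{SW}. Two particles are \emph{neighbours} if
they belong to a common tile.

\subsection{Stationary point processes}

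We write $\vartheta_x\o=\o-x$, and $\cP_\Th$ for the set of shift-invariant
probability measures $P$ on $\O$ with finite intensity $z(P)=\int N_1\,dP$. They
satisfy $P(\O^*\cup\{\emptyset\})=1$, because a stationary closed convex set is
almost surely empty or $\RR^d$ \cite[Theorem 2.4.4]{SW}. The \emph{centred tile
distribution} of $P$ is the possibly infinite measure $\mu_P$ given by
\[
\int f\,d\mu_P=\int P(d\o)\sum_{\tau\in\sD(\o):\,c(\tau)\in\L_1}f(\tau-c(\tau)),
\qquad f\ge0 .
\]
We say that $P$ is \emph{tempered} if
\begin{equation}\label{eq:temp}
\int(1+\r^d)\,d\mu_P<\infty .
\end{equation}
For $d=2$ the total mass $\|\mu_P\|$ is at most $2z(P)$, so this is the
definition of \cite{DG}. The Poisson process $\Pi^u$ of intensity $u$ satisfies
$\|\mu_{\Pi^u}\|=c_d\,u$ with $c_d<\infty$ \cite[Section 10.2]{SW}.

\subsection{The entropy density}

Let $I_\L(P;Q)$ be the relative entropy of $P$ with respect to $Q$ on $\cF_\L$.
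For $P\in\cP_\Th$ and $z>0$, the entropy density is
\[
I_z(P)=\lim_{s\ti}s^{-d}I_s(P;\Pi^z)=\sup_{s>0}s^{-d}I_s(P;\Pi^z).
\]
It depends on the reference intensity through
\begin{equation}\label{eq:Iu}
I_u(P)=I_z(P)+u-z-z(P)\log(u/z).
\end{equation}
Probability measures on $\O$ carry the topology generated by the integrals of
bounded local functions. We use the following facts from \cite{GZ}; see also
\cite[Chapters 15 and 16]{G} and \cite[Sections 2.4 and 4.4]{DG}.

\begin{lem}\label{lem:entropy}
(a) $I_z$ is affine and lower semicontinuous on $\cP_\Th$, and its level sets are
compact.

(b) Let $Q$ be a probability measure with $I_s(Q;\Pi^z)<\infty$. Fill the cubes
$\L_s+si$, $i\in\ZZ^d$, with independent copies of the restriction of $Q$ to
$\L_s$, and apply a shift that is uniformly distributed on $\L_s$. The resulting
measure $\hat Q\in\cP_\Th$ satisfies $I_z(\hat Q)\le s^{-d}I_s(Q;\Pi^z)$.
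\end{lem}

\subsection{Tile interactions}

Let $\alpha(\tau)$ be the sum of the solid angles of $\tau$ at its vertices, the
full angle being $1$. By stationarity we may count each angle at its vertex
rather than at $c(\tau)$. Therefore
\begin{equation}\label{eq:angle}
\int\alpha\,d\mu_P\le z(P),\quad\text{with equality if $I_z(P)<\infty$.}
\end{equation}
A \emph{tile potential} is a shift-invariant measurable function $\ph$ on the
tiles. We assume throughout that $\ph$ is \emph{bounded and stable}, in that
\begin{equation}\label{eq:ph}
-c_\ph\,\alpha\le\ph\le c_\ph\quad\text{for some }c_\ph<\infty .
\end{equation}

\begin{example}
In the plane we have $\alpha\equiv1/2$, so that \eqref{eq:ph} \emph{holds for
every bounded triangle potential}. In any dimension it holds for all bounded
$\ph\ge0$. It also holds for $\ph(\tau)=-\beta\,\mathrm{vol}(\tau)/\r(\tau)^d$,
$\beta>0$, because a tile lies within distance $2\r(\tau)$ of each of its
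vertices. For $d=2$ this is one of the potentials in \cite[Example 2.4]{DG} to
which the temperedness theorem of that paper does not apply.
\end{example}

\section{Results}

Fix $\ph$ as in \eqref{eq:ph} and an activity $z>0$. For bounded Borel $\L$ and
$\o\in\O^*$, the Hamiltonian of a configuration $\zeta\subset\L$ is
\[
H_{\L,\o}(\zeta)=\sum_{\tau\in\sD(\zeta\cup\o_{\L^c}):\,B(\tau)\cap\L\ne\emptyset}\ph(\tau).
\]
The Gibbs distribution $G_{\L,\o}$ is the law of $\zeta\cup\o_{\L^c}$ when $\zeta$
has distribution $Z_{\L,\o}^{-1}\,e^{-H_{\L,\o}}\,\Pi^z_\L$. Here $\Pi^z_\L$ is
the Poisson process in $\L$, and the normalisation $Z_{\L,\o}$ is positive and
finite by \eqref{eq:adm} and \eqref{eq:ph}.

\begin{defi}
A probability measure $P$ on $\O$ is a \emph{Gibbs measure} if $P(\O^*)=1$ and
$P=\int P(d\o)\,G_{\L,\o}$ for all bounded Borel $\L$. The Gibbs measures in
$\cP_\Th$ form the set $\sG_\Th(z,\ph)$, and the tempered ones among them the set
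$\sG^\tmp_\Th(z,\ph)$.
\end{defi}

\begin{defi}
The \emph{free energy density} of $P\in\cP_\Th$ is $F(P)=I_z(P)+\Phi(P)$, where
$\Phi(P)=\int\ph\,d\mu_P\in\left]-\infty,\infty\right]$. We write
$\sM_\Th(z,\ph)$ for the set of its minimisers, and $p=p(z,\ph)=-\inf F$ for the
\emph{pressure} relative to $\Pi^z$.
\end{defi}

One half of the variational principle is insensitive to the dimension. For $d=2$
it is contained in \cite{DG}. The proof in Subsections \ref{sec:energy} and
\ref{sec:first} adapts the argument given there.

\begin{prop}\label{prop:first}
For every $d\ge2$ we have $z+p>0$ and
$\emptyset\ne\sM_\Th(z,\ph)\subset\sG_\Th(z,\ph)$.
\end{prop}

Here is our main result. It is proved in Subsections \ref{sec:boundary} to
\ref{sec:void}.

\begin{thm}\label{thm:main}
Let $d=2$ and $\ph$ be any bounded triangle potential, or let $d=3$ and $\ph$ be
bounded and stable. Then, for all $z>0$,
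\[
\sM_\Th(z,\ph)=\sG_\Th(z,\ph)=\sG^\tmp_\Th(z,\ph).
\]
\end{thm}

In \cite{DG}, temperedness was derived from a bound of order $|\L|^{-2}$ on the
conditional probability that a square $\L$ is empty, valid for eventually
increasing potentials. Our proof gives the exact exponential order of the
unconditional probability.

\begin{thm}\label{thm:void}
In the setting of Theorem \ref{thm:main}, every $P\in\sG_\Th(z,\ph)$ satisfies
\[
\lim_{s\ti}s^{-d}\log P(N_s=0)=-(z+p)<0 .
\]
\end{thm}

Finally, both identities of Theorem \ref{thm:main} break down in all higher
dimensions. This is shown in Subsection \ref{sec:counter}.

\begin{thm}\label{thm:counter}
For every $d\ge4$ and $z>0$ there exist a bounded tile potential $\ph\ge0$ and a
measure in $\sG_\Th(z,\ph)$ which belongs neither to $\sM_\Th(z,\ph)$ nor to
$\sG^\tmp_\Th(z,\ph)$.
\end{thm}

\section{Proofs}

The letters $c$ and $C$ denote positive constants that may change from line to
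line. Up to Subsection \ref{sec:void} they depend only on $d$, $z$ and $\ph$.

\subsection{Free energy and pressure}\label{sec:energy}

For $\Pi^z_\L$-almost every $\zeta$, all points of $\zeta$ are density points of
$\L$, and so cannot lie in the closure of a ball that misses $\L$. Hence, up to a
null set of $\zeta$'s,
\begin{equation}\label{eq:frozen}
\{\tau\in\sD(\zeta\cup\o_{\L^c}):B(\tau)\cap\L=\emptyset\}
\text{ does not depend on }\zeta .
\end{equation}
For generic $\o\in\O^*$ it follows that the Hamiltonian of the potential $\alpha$
is almost surely equal to $N_\L$ plus a constant. So the pairs $(z,\ph)$ and
$(z',\ph')=(ze^{c_\ph},\ph+c_\ph\alpha)$ have the same Gibbs measures. By
\eqref{eq:Iu} and \eqref{eq:angle}, their free energy densities differ by the
constant $z'-z$. They thus have the same minimisers and the same value of $z+p$.
\emph{From now on we therefore assume that $\ph\ge0$.}

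The energy density is then $\Phi(P)=\sup_k\int f_k\,dP$, where
\[
f_k(\o)=k\wedge\sum_{\tau\in\sD(\o):\,c(\tau)\in\L_1,\ \r(\tau)\le k}\ph(\tau)
\]
is bounded and local. By Lemma \ref{lem:entropy}, $F$ is affine and lower
semicontinuous with compact level sets, so that minimisers exist. For small $u>0$,
\[
F(\Pi^u)\le z-u+u\log(u/z)+Cu<z=F(\delta_\emptyset).
\]
Thus $z+p>0$. Since $F$ is affine, every minimiser $P$ satisfies
$P(\{\emptyset\})=0$, that is, $P(\O^*)=1$.

We will work with free boundary conditions. Let $H_\L(\o)$ be the sum of
$\ph(\tau)$ over all $\tau\in\sD(\o)$ with $\bar B(\tau)\subset\L$. This function
is $\cF_\L$-measurable. Let $\nu_s=e^{-H_s}\Pi^z_s$, and let $Z_s$ be the total
mass of $\nu_s$. For a probability measure $Q$ on $\O$ we put
\[
F_s(Q)=I_s(Q;\Pi^z)+\int H_s\,dQ .
\]
This is the relative entropy of $Q$ with respect to $\nu_s$ on $\cF_s$. So
Jensen's inequality gives, for $\cF_s$-measurable $U\ge0$,
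\begin{equation}\label{eq:jensen}
\log\int e^{-U}d\nu_s\ge-F_s(Q)-\int U\,dQ .
\end{equation}
Moreover, $F_s(P)\le s^dF(P)$ for all $P\in\cP_\Th$.

\begin{lem}\label{lem:average}
Let $s_n\ti$, and let $Q_n$ be probability measures on $\O$ such that
$F_{s_n}(Q_n)\le(a+o(1))s_n^d$ for some $a<\infty$. Then the averages
$\bar Q_n=s_n^{-d}\int_{\L_{s_n}}Q_n\circ\vartheta_x^{-1}\,dx$ have a cluster
point $P\in\cP_\Th$ with $F(P)\le a$.
\end{lem}

\begin{proof}
Let $\hat Q_n$ be as in Lemma \ref{lem:entropy}(b). These measures have bounded
entropy density, and thus a cluster point $P\in\cP_\Th$. For bounded local $f$,
the integrals $\int f\,d\hat Q_n$ and $\int f\,d\bar Q_n$ differ only through the
shifts in a boundary layer of fixed width, hence by $o(1)$. So $P$ is a cluster
point of $(\bar Q_n)$. Discarding such a layer we also see that
$\int f_k\,d\bar Q_n\le s_n^{-d}\int H_{s_n}dQ_n+o(1)$. Therefore
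$I_z(\hat Q_n)+\int f_k\,d\hat Q_n\le a+o(1)$, and lower semicontinuity gives
$I_z(P)+\int f_k\,dP\le a$ for every $k$.
\end{proof}

Apply this lemma to the measures $\nu_s/Z_s$, for which $F_s=-\log Z_s$, and apply
\eqref{eq:jensen} to $U=0$ and a minimiser. The two bounds together show that
\begin{equation}\label{eq:pressure}
\lim_{s\ti}s^{-d}\log Z_s=p .
\end{equation}

\subsection{The variational principle: minimisers are Gibbsian}\label{sec:first}

Let $\D\ne\emptyset$ be a bounded Borel set and $f$ a bounded local function.
Take $r$ so large that $\D\subset\L_{r-1}$ and $f$ is $\cF_r$-measurable. Let
$R_{\D,r}$ be the event that each open ball meeting both $\D$ and $\L_{r-1}^c$
contains a particle in $\L_r\setminus\D$. It suffices to test rational balls, so
$R_{\D,r}\in\cF_{\L_r\setminus\D}$. On this event, $H_{\D,\o}$ involves only tiles
with $\bar B(\tau)\subset\L_r$. In particular $G_{\D,\o}$ makes sense there, and
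\[
f_{\D,r}(\o)=\1_{R_{\D,r}}(\o)\Big(f(\o)-\int f\,dG_{\D,\o}\Big)
\]
is bounded and $\cF_r$-measurable. By \eqref{eq:adm}, each $\o\in\O^*$ belongs to
$R_{\D,r}$ for all large $r$, whereas $\emptyset\notin R_{\D,r}$. Dominated
convergence thus gives the following criterion.

\begin{lem}\label{lem:dlr}
Let $\delta_\emptyset\ne P\in\cP_\Th$, and suppose that $\int f_{\D,r}\,dP=0$ for
all $f,\D,r$ as above. Then $P(\,\cdot\,|\O^*)\in\sG_\Th(z,\ph)$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:first}]
It remains to verify this criterion for a minimiser $P$. As in \cite{DG}, we use
Preston's argument \cite{Pre}. Let $s=nr$ and $G=\nu_s/Z_s$. By
\eqref{eq:pressure},
\[
0\le I_s(P;G)=F_s(P)+\log Z_s\le-ps^d+\log Z_s=o(n^d).
\]
The cube $\L_s$ contains $n^d$ disjoint translates $\L_r+x_j$. Let $D_j$ be the
union of the first $j$ of them, and $\D_j=\D+x_j$. Relative entropy increases
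with the region, and $D_{j-1}\subset D_j\setminus\D_j$. So the nonnegative
differences $I_{D_j}(P;G)-I_{D_j\setminus\D_j}(P;G)$ add up to at most
$I_s(P;G)$, and one of them is $o(1)$ as $n\ti$.

This difference is the $P$-mean of the relative entropy between the conditional
laws, under $P$ and under $G$, of the configuration in $\D_j$ given that in
$D_j\setminus\D_j$. On the translate of $R_{\D,r}$ by $x_j$, the conditional law
under $G$ is the Gibbs distribution in $\D_j$, by \eqref{eq:frozen}. Pinsker's
inequality and the stationarity of $P$ now give $\int f_{\D,r}\,dP=o(1)$. The
left-hand side does not depend on $n$, so it vanishes.
\end{proof}

\subsection{Screening the boundary}\label{sec:boundary}

In this and the next two subsections we assume that $d\le3$. Let $s\ge2$ and
$\delta_s(x)=\big|\,\|x\|_\infty-s/2\,\big|$. This function is $1$-Lipschitz and
vanishes exactly on $\partial\L_s$. For $x\in\o$ let $\br(x,\o)$ be the supremum
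of the radii of the open balls that avoid $\o$ and have $x$ on their boundary.
The particles that may feel a screen along $\partial\L_s$ are those in
\[
X_s(\o)=\big\{x\in\o_{4s}:\ \br(x,\o)\ge\delta_s(x)/60\big\},
\]
and the cost of the screen will be measured by
\[
K_s(\o)=\card X_s(\o)+\sum_{x\in\o:\,\delta_s(x)<2}\delta_s(x)^{-1/2}.
\]
We write $K_s=K_s^\inn+K_s^\out$, according to whether $x$ lies in $\L_s$ or not.
Whether $x\in X_s(\o)$ is decided within distance $\delta_s(x)/30$ of $x$. So
$K^\inn_s$ is $\cF_s$-measurable, and $K^\out_s$ is $\cF_{\L_s^c}$-measurable. We
also need the event
\[
V_s=\big\{\o:\ \dist(x,\o)<s/20\text{ for all }x\in\bar\L_{4s}\setminus\L_{2s}\big\}
\in\cF_{\L_s^c}.
\]

\begin{lem}\label{lem:typical}
If $P\in\cP_\Th$ and $P(\O^*)=1$, then $P(V_s)\to1$ and $\int K_s\,dP=o(s^d)$ as
$s\ti$.
\end{lem}

\begin{proof}
If $V_s$ fails then one of $C$ fixed cubes of side $cs$ is empty, and
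$P(N_{cs}=0)\to P(\{\emptyset\})=0$. Next, for every $R>0$,
\begin{equation}\label{eq:KR}
K_s(\o)\le\card\{x\in\o_{4s}:\br(x,\o)>R\}+\sum_{x\in\o}\kappa_R(\delta_s(x)),
\end{equation}
where $\kappa_R(t)=\1_{\{t\le60R\}}+t^{-1/2}\1_{\{t<2\}}$ is integrable on
$\left]0,\infty\right[$ with bounded support. The last sum has mean $O(s^{d-1})$.
The first term has mean $(4s)^d$ times the intensity of the particles with
$\br>R$. This intensity tends to $0$ as $R\ti$, because $\br<\infty$ on $\O^*$.
\end{proof}

The next lemma contains all the geometry. The restriction $d\le3$ is essential
only in its part (d).

\begin{lem}\label{lem:screen}
To each $\o\in V_s$ with $K_s(\o)<\infty$ one can assign, in a measurable way,
finitely many disjoint balls $U_1,\dots,U_k\subset\L_{3s}$ with the following
properties. Let $W$ be any \emph{screen for $\o$}, that is, a set consisting of
one point from each $U_i$.
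\begin{itemize}
\item[(a)] $\sum_i\big(1+\log^+(1/|U_i|)\big)\le C\,(s^{d-1}+K_s(\o))$.
\item[(b)] $W'\subset X_s(\o\cup W')\subset X_s(\o)\cup W'$ for all $W'\subset W$.
\end{itemize}
If $\o\cup W$ is generic and admissible, then in addition:
\begin{itemize}
\item[(c)] If $\tau\in\sD(\o\cup W)$ has a vertex in $\o$, then
$\bar B(\tau)\cap\partial\L_s=\emptyset$.
\item[(d)] At most $C\,(s^{d-1}+K_s(\o))$ tiles of $\sD(\o\cup W)$ have a vertex
in $W$.
\item[(e)] Let $0<\lambda<1$, $(1-\lambda)s\ge2$ and $N_s(\o)=0$. Deleting from
$W$ the points of those $U_i$ that meet $\L_{\lambda s}$ creates at most
$C_\lambda$ new tiles, where $C_\lambda$ depends only on $\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
The local spacing of the screen is governed by the function
\[
h(x)=\delta_s(x)\vee\big(1\wedge\dist(x,\o)\big).
\]
It is $1$-Lipschitz and equals $\delta_s$ on $\o$. It is strictly positive, since
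$K_s(\o)<\infty$ excludes particles on $\partial\L_s$. Run through a fixed dense
sequence in $\bar\L_{4s}$, and accept a point $w$ if it has distance at least
$h(w)/10$ from $\o$ and from all points accepted before. Only finitely many
points $w_1,\dots,w_k$ are accepted. Let $U_i$ be the open ball of radius
$h(w_i)/100$ around $w_i$. As $\o\in V_s$ and $h\ge s/2$ outside $\L_{2s}$, all
$w_i$ lie in $\L_{2s}$. Thus $h(w_i)\le s/2$ and $U_i\subset\L_{3s}$.

By the Lipschitz property, $|w_i-w_j|\ge(h(w_i)\vee h(w_j))/11$ for $i\ne j$. Also,
each $x\in\bar\L_{4s}$ is within distance $h(x)/10$ of $\o\cup\{w_1,\dots,w_k\}$.
So the $U_i$ are disjoint, and every screen satisfies
\begin{align}
\dist(x,\o\cup W)&\le h(x)/5&&\text{for }x\in\bar\L_{4s},\label{eq:cover}\\
\dist\big(w,(\o\cup W)\setminus\{w\}\big)&\ge h(w)/20&&\text{for }w\in W.\label{eq:pack}
\end{align}

(a) For $1\le2^j\le s$, the $w_i$ with $2^j\le h(w_i)<2^{j+1}$ are
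$2^j/11$-separated and lie in $\{\delta_s<2^{j+1}\}$. Their number is at most
$C(s/2^j)^{d-1}$. So the $w_i$ with $h(w_i)\ge1$ contribute at most $Cs^{d-1}$.
If $h(w_i)<1$, there is some $x\in\o$ with $|x-w_i|\le h(w_i)$, and then
$\delta_s(x)\le2h(w_i)<2$. We charge $w_i$ to $x$. For each $j\ge0$, a particle
$x$ is charged with at most $C$ points having $2^{-j-1}\le h(w_i)<2^{-j}$, and
with none unless $2^j\le2/\delta_s(x)$. Their total contribution is at most
$C\sum_{j:\,2^j\le2/\delta_s(x)}(1+j)\le C\delta_s(x)^{-1/2}$.

(b) By \eqref{eq:pack}, each $w\in W'$ has
$\br(w,\o\cup W')\ge h(w)/40\ge\delta_s(w)/40$. For $x\in\o$, adding particles can
only decrease $\br(x,\cdot)$.

(c) Let $\tau\in\sD(\o\cup W)$ be any tile such that $\bar B(\tau)$ contains a
point $y\in\L_{3s}$. Then $c(\tau)\in\L_{4s}$. Indeed, otherwise the segment from
$y$ to $c(\tau)$ would hit $\partial\L_{4s}$ at the centre of an empty ball of
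radius $s/2$, which is impossible on $V_s$. So \eqref{eq:cover} gives
$\r(\tau)\le h(c(\tau))/5$, and therefore
\begin{equation}\label{eq:comparable}
\r(\tau)\le h(x)/4\quad\text{and}\quad h(x')\ge2h(x)/3\qquad\text{for all }x,x'\in\tau .
\end{equation}
If $x\in\tau\cap\o$, then $2\r(\tau)\le\delta_s(x)/2$, so $\bar B(\tau)$ does not
reach $\partial\L_s$.

(d) Let $\tau$ have a vertex $w\in W$, and let $x$ be another vertex of $\tau$. By
\eqref{eq:pack} and \eqref{eq:comparable}, $\r(\tau)\ge h(w)/40\ge h(x)/60$. Also
$|x-w|\le h(w)/2<s/2$, so that $x\in\L_{4s}$. Hence $x\in X_s(\o)\cup W$. The same
two estimates show that the neighbours of $x$ in $W$ lie within distance $h(x)/2$
of $x$ and are $h(x)/30$-separated. So $x$ has at most $C$ neighbours in $W$.
Writing $\deg w$ for the number of neighbours of $w$, we obtain
\[
\sum_{w\in W}\deg w\le C\,\big(\card X_s(\o)+k\big).
\]
The facets opposite to $w$ in the tiles at $w$ form a polygon when $d=2$, and a
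triangulated $2$-sphere when $d=3$. By Euler's formula, at most $2\deg w$ tiles
contain $w$. Now use (a) to bound $k$.

(e) If $U_i$ contains some $x\in\L_{\lambda s}$, then
$h(x)=\delta_s(x)\ge(1-\lambda)s/2$. It follows that $U_i\subset\L_s$ and
$h(w_i)\ge(1-\lambda)s/3$. So the number of deleted points is bounded in terms of
$\lambda$. By (c), all their neighbours belong to $W$, and thus each of them has
at most $C$ neighbours. Finally, the circumball of a new tile contains a deleted
point. Shrinking this ball towards a vertex of the tile, we see that the vertex
was a neighbour of a deleted point. So the new tiles have only boundedly many
possible vertices.
\end{proof}

We can now compare a Gibbs measure with the free measure $\nu_s$. The boundary
condition enters only through a weight of the form
$\chi_s=\1_{V_s}\exp(-C_0K^\out_s)$.

\begin{prop}\label{prop:compare}
There is a constant $C_0$ such that every Gibbs measure $P$ satisfies, as $s\ti$,
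\begin{align}
\int_A\chi_s\,dP&\le e^{-ps^d+o(s^d)}\,\nu_s(A)&&\text{for }A\in\cF_s,\label{eq:upper}\\
P(N_{\lambda s}=0)&\ge e^{-(z+p)s^d-o(s^d)}\int\chi_s\,dP&&\text{for fixed }0<\lambda<1.\label{eq:lower}
\end{align}
The error terms do not depend on $P$ or $A$.
\end{prop}

\begin{proof}
Fix a generic admissible boundary condition outside $\L_{3s}$. Let $\Pi'$ be the
law of its union with a Poisson process of intensity $z$ in $\L_{3s}$. Let $H'$ be
the associated Hamiltonian in $\L_{3s}$, viewed as a function of the whole
configuration, and let $Z'=\int e^{-H'}d\Pi'$.

We first estimate the entropic cost of a screen. Given $\xi$, consider the sets
$W\subset\xi$ that are a screen for $\xi\setminus W$. By Lemma
\ref{lem:screen}(b) they are subsets of $X_s(\xi)$, so there are at most
$2^{\card X_s(\xi)}$ of them. For measurable $f\ge0$, the multivariate Mecke
formula \cite[Theorem 4.4]{LP} and Lemma \ref{lem:screen}(a,b) thus give
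\begin{equation}\label{eq:insert}
\begin{split}
\int f\,d\Pi'&\ge\int\Pi'(d\xi)\,f(\xi)\,2^{-\card X_s(\xi)}
\sum_{W\subset\xi}\1\{W\text{ is a screen for }\xi\setminus W\}\\
&\ge\int_{V_s}\Pi'(d\o)\;2^{-\card X_s(\o)-k}\,z^k\int_{U_1\times\dots\times U_k}f(\o\cup W)\,dW\\
&\ge\int_{V_s}\Pi'(d\o)\;e^{-C(s^{d-1}+K_s(\o))}\,\essinf_W f(\o\cup W).
\end{split}
\end{equation}
The same holds for \emph{reduced screens}, in which the balls $U_i$ meeting
$\L_{\lambda s}$ are omitted.

Next we turn to the energy. Let $H^\out$ be the part of $H'$ that comes from tiles
with $\bar B(\tau)\cap\bar\L_s=\emptyset$. It is $\cF_{\L_s^c}$-measurable. Since
$\ph\ge0$, we have $H'\ge H^\out+H_s$. On the other hand, a tile of
$\sD(\o\cup W)$ without a vertex in $W$ belongs to $\sD(\o)$. So Lemma
\ref{lem:screen}(c,d) shows that, for almost all $\o\in V_s$ and $W$,
\begin{equation}\label{eq:energy}
H'(\o\cup W)\le H^\out(\o)+H_s(\o)+C\,(s^{d-1}+K_s(\o)).
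\end{equation}
Let $C_0$ be the sum of the constants in \eqref{eq:insert} and \eqref{eq:energy},
and $J=\int\chi_s\,e^{-H^\out}d\Pi'$. Under $\Pi'$, the configurations inside and
outside $\L_s$ are independent. Therefore
\begin{equation}\label{eq:J}
\int_A\chi_s\,e^{-H'}d\Pi'\le J\,\nu_s(A),\qquad
Z'\ge J\,e^{-C_0s^{d-1}}\int e^{-C_0K_s^\inn}d\nu_s .
\end{equation}
Applying \eqref{eq:jensen} and Lemma \ref{lem:typical} to a fixed minimiser $Q$, we
find that
\[
\log\int e^{-C_0K_s^\inn}d\nu_s\ge-F_s(Q)-C_0\int K_s\,dQ\ge ps^d-o(s^d).
\]
So \eqref{eq:upper} holds for the Gibbs distribution $e^{-H'}\Pi'/Z'$, uniformly in
the boundary condition. It then holds for $P$ by integration.

To prove \eqref{eq:lower} we use \eqref{eq:insert} with reduced screens and
$f=e^{-H'}\1\{N_{\lambda s}=0\}$, and keep only the $\o$ with $N_s(\o)=0$. In view
of \eqref{eq:energy} and Lemma \ref{lem:screen}(e), this gives
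\[
\int_{\{N_{\lambda s}=0\}}e^{-H'}d\Pi'\ge J\,\exp\big(-zs^d-C_0s^{d-1}-C\,C_\lambda\big).
\]
By \eqref{eq:J}, $J\ge Z_s^{-1}\int\chi_se^{-H'}d\Pi'$. It remains to use
\eqref{eq:pressure}, divide by $Z'$ and integrate over the boundary condition.
\end{proof}

\subsection{The variational principle: Gibbs measures are minimisers}

\begin{proof}[Proof of Theorem \ref{thm:main}, first identity]
Let $P\in\sG_\Th(z,\ph)$. By Lemma \ref{lem:typical} there are numbers $\e_s\to0$
such that the events $E_s=\{\chi_s\ge e^{-\e_ss^d}\}$ satisfy $P(E_s)\to1$. By
\eqref{eq:upper},
\begin{equation}\label{eq:Es}
P(A\cap E_s)\le e^{-ps^d+o(s^d)}\,\nu_s(A)\quad\text{uniformly in }A\in\cF_s .
\end{equation}
So, on $\cF_s$, the measure $Q_s=P(\,\cdot\,|E_s)$ has a density of at most
$e^{-ps^d+o(s^d)}$ with respect to $\nu_s$. Hence $F_s(Q_s)\le-ps^d+o(s^d)$. Now
$Q_s\to P$ in total variation and $P$ is stationary, so the spatial averages of
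$Q_s$ also converge to $P$. Lemma \ref{lem:average} gives $F(P)\le-p$, which means
that $P$ is a minimiser. The reverse inclusion is Proposition \ref{prop:first}.
\end{proof}

\subsection{Void probabilities and temperedness}\label{sec:void}

We need the observation that the particles on the rims of large holes occupy only
a small part of space. A related bound for separated point sets appears in
\cite{Eri}.

\begin{lem}\label{lem:porous}
Let $j\in\NN$, $R=15^j$ and $\o\in\O$. If a cube of side $R$ is divided into unit
cubes, then at most a fraction $(1-15^{-d})^j$ of these contain a particle $x$
with $\br(x,\o)>R$.
\end{lem}

\begin{proof}
Divide any cube of side $\ell\le R$ into $15^d$ equal parts. Suppose the central
part contains such a particle. Then the cube contains an empty ball of radius
$\ell/8$, and this ball covers one of the parts because $\sqrt d/15<1/8$. So, in
any case, one of the parts contains no such particle. Iterate this $j$ times.
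\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:void}]
Since $\int\chi_s\,dP\ge P(E_s)e^{-\e_ss^d}$, the lower bound follows from
\eqref{eq:lower} by letting first $s\ti$ and then $\lambda\to1$.

For the upper bound fix $0<\e<z+p$. Put $b=400$, and choose $\gamma>0$ with
$2C_0\gamma\,10^d\le\e b^{-d}/2$. A small number $\theta>0$ will be chosen in a
moment. For $L\in b\NN$ we define $A_L=A_L'\cup A_L''\in\cF_L$, where
\begin{itemize}
\item $A_L'$ is the event that one of the $b^d$ cubes of side $L/b$ that
partition $\L_L$ is empty;
\item $A_L''$ is the event that some union of at most $\theta L^d$ of the unit
cubes that partition $\L_L$ contains more than $\gamma L^d$ particles.
\end{itemize}
Note that $N_L\le C_\theta L^d$ outside $A_L$ when $L$ is large, with $C_\theta$
independent of $L$.

\emph{Step 1: the weight of $A_L$.} Let $L\le s\le2L$. The Chernoff bound for the
Poisson distribution gives
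\[
\nu_s(A_L'')\le\Pi^z(A_L'')\le2^{L^d}(ez\theta/\gamma)^{\gamma L^d}.
\]
We fix $\theta$ so small that this is at most $\exp(ps^d-(z+p)L^d)$ for all such
$s$. Next, let $\D\subset\L_L$ be a cube of side $L/b$. Up to a volume $o(L^d)$,
the set $\L_s\setminus\D$ can be filled with disjoint cubes of side $\sqrt L$, and
$H_s$ is at least the sum of their free Hamiltonians. By \eqref{eq:pressure},
\[
\nu_s(N_\D=0)\le\exp\big(-z|\D|+p\,(s^d-|\D|)+o(L^d)\big).
\]
Altogether we have, uniformly in $s\in[L,2L]$,
\begin{equation}\label{eq:weight}
e^{-ps^d}\nu_s(A_L)\le\exp\big(-(z+p)(L/b)^d+o(L^d)\big).
\end{equation}
Together with \eqref{eq:Es} for $s=L$, this already shows that $P(A_L)\to0$.

\emph{Step 2: passing to the next scale.} Let $L$ be large and $\o\notin A_{10L}$.
Then $\o\in V_s$ for all $s\in[L,2L]$, because $10\sqrt d/b<1/20$. Choose $R=15^j$
with $(1-15^{-d})^j\le\theta/2$. By Lemma \ref{lem:porous}, the particles in
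$\L_{10L}$ with $\br>R$ lie in at most $\theta(10L)^d$ unit cubes. So there are at
most $\gamma(10L)^d$ of them. Averaging \eqref{eq:KR} over $s$ we obtain, for
large $L$,
\[
\frac1L\int_L^{2L}K_s(\o)\,ds\le\gamma(10L)^d+\frac{4N_{10L}(\o)}{L}\int_0^\infty\kappa_R(t)\,dt
\le2\gamma(10L)^d .
\]
By Jensen's inequality and the choice of $\gamma$, it follows that
$L^{-1}\int_L^{2L}\chi_s(\o)\,ds\ge\exp(-\e(L/b)^d/2)$. We now average
\eqref{eq:upper} with $A=A_L$ over $s$ and use \eqref{eq:weight}. This gives, for
all large $L\in b\NN$,
\[
P(A_L\setminus A_{10L})\le\exp\big(-(z+p-\e)(L/b)^d\big).
\]
Since $P(A_{10^kL})\to0$ as $k\ti$, we conclude that
\begin{equation}\label{eq:AL}
P(A_L)\le\sum_{k\ge0}P(A_{10^kL}\setminus A_{10^{k+1}L})
\le2\exp\big(-(z+p-\e)(L/b)^d\big)
\end{equation}
for all large $L\in b\NN$. By stationarity,
$P(N_s=0)\le P(A_{b\lfloor s\rfloor})$, and the upper bound follows.
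\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, second identity]
Let $P\in\sG_\Th(z,\ph)$, and let $T(\o)$ be the number of $\tau\in\sD(\o)$ with
$B(\tau)\cap\L_1\ne\emptyset$. Then
\[
\int T\,dP=\int|\L_1+B(\tau)|\,\mu_P(d\tau)\ge c\int(1+\r^d)\,d\mu_P .
\]
A ball of radius at least $2L/b$ that meets $\L_1$ contains one of the cubes in
the definition of $A_L'$. So, outside $A_L$, all tiles counted by $T$ have their
vertices in $\L_L$, and $T\le N_L^{d+1}\le(C_\theta L^d)^{d+1}$ for large $L$. By
\eqref{eq:AL}, $T$ has finite moments of all orders. Hence $P$ is tempered.
\end{proof}

\subsection{Failure in dimension four and higher}\label{sec:counter}

Let $d=m+2$ with $m\ge2$, and write the points of $\RR^d$ as
$(w,y)\in\RR^m\times\RR^2$. The constants $c$ and $C$ now depend only on $d$. We
will construct a configuration $\xi$ of finite density, together with a
\emph{bounded} flow between its adjacent tiles which comes from infinity and is
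absorbed by sinks of positive density. The flow through a facet can be read off
from the shape of that facet. The potential will penalise every tile at which the
flow is not balanced, so that the boundary condition $\xi$ forces the sinks to be
present.

\subsubsection*{Step 1: a tree of simplices in $\RR^m$}

Let $M=100m$ and $r_k=\lceil2^{9k/10}\rceil$. Define $\ell_0=10M$ and
\[
a_k=\ell_{k-1}+10Mr_k,\qquad\ell_k=a_k+\ell_{k-1}\qquad(k\ge1).
\]
Then $r_{k-1}\le r_k\le2r_{k-1}$, $\ell_k\ge10Mr_k$ and $c2^k\le\ell_k\le C2^k$. A
\emph{$k$-block} is a translate of $[-\ell_k,\ell_k]^m$. For $k\ge1$, its $2^m$
\emph{children} are the $(k-1)$-blocks whose centres differ from its own by
$(\pm a_k,\dots,\pm a_k)$. We fix $k$-blocks $\sB_k$, $k\ge0$, with $\sB_0$
centred at the origin, such that $\sB_{k-1}$ is alternately the $(+,\dots,+)$
child and the $(-,\dots,-)$ child of $\sB_k$. Only these blocks and their
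descendants will be considered. Note that $\sB_k$ contains the ball of radius
$\ell_{k-2}$ around the origin.

For a $k$-block $\sB$ with $k\ge1$, let $\Gamma(\sB)$ be the union of the $2^m$
polygonal paths that lead from its centre to the centres of its children by
changing the coordinates one after the other, in their natural order. Relative to
the centre, each point of $\Gamma(\sB)$ has a coordinate in $\{0,\pm a_k\}$,
because $m\ge2$. Therefore $\Gamma(\sB)$ has distance at least
$10Mr_{k-1}\ge5Mr_k$ from all grandchildren of $\sB$. It also has at least this
distance from $\partial\sB$.

Consider the grid of mesh $r_k$ through the centre of $\sB$. In each of its cubes
that comes within distance $3\sqrt m\,r_k$ of $\Gamma(\sB)$ we place one point.
These points are the \emph{nodes} of $\sB$, and their \emph{level} is $k$. There
are at most $C2^{k/10}$ of them. By the preceding paragraph,
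\begin{equation}\label{eq:levels}
\begin{array}{l}
\text{all nodes within distance $3Mr_k$ of $\Gamma(\sB)$ are}\\
\text{nodes of $\sB$, of its children or of its parent.}
\end{array}
\end{equation}
We choose the nodes level by level, one at a time, and in the same way in all
$k$-blocks. When a new node is placed, consider the earlier nodes within distance
$Mr_k$ of its cube. We require the new node to have distance at least $cr_k$ from
the affine hull of any $m$ or fewer of them, and from the circumsphere of any
$m+1$ affinely independent ones. By \eqref{eq:levels} there are boundedly many
such conditions, and each excludes a fraction $O(c)$ of the cube. So, for small
$c$, they can be met, even by a point of $n_0^{-1}\ZZ^m$ with a fixed $n_0\in\NN$.
(Perturbations of this kind are used in \cite{BDG}.) In particular, all nodes are
$c$-separated.

Now consider the Voronoi tessellation of $\RR^m$ generated by all nodes. Each
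point within distance $3\sqrt m\,r_k$ of $\Gamma(\sB)$ is within distance
$\sqrt m\,r_k$ of a node. By convexity, a cell that meets $\Gamma(\sB)$ thus lies
within distance $\sqrt m\,r_k$ of its node. Take a vertex of such a cell, and the
nodes within distance $3\sqrt m\,r_k$ of it. By construction, any $m+1$ of them
span a volume of at least $cr_k^m$. For any $m+2$ of them, the determinant with
rows $(1,q,|q|^2)$ has the same modulus as $m!$ times the volume spanned by $m+1$
of them times the power of the remaining one with respect to their circumsphere.
Singling out the node that was chosen last, we see that this modulus is at least
$cr_k^{m+2}$. So all these powers have modulus at least $cr_k^2$.

The vertices of the cells meeting $\Gamma(\sB)$ are therefore the circumcentres of
a family $\Sigma(\sB)$ of Delaunay $m$-simplices, and
\begin{equation}\label{eq:margin}
\begin{array}{l}
\text{each $\s\in\Sigma(\sB)$ has circumradius $\le\sqrt m\,r_k$ and volume $\ge cr_k^m$,}\\
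\text{and all other nodes have distance $\ge cr_k$ from its circumball.}
\end{array}
\end{equation}
The family $\Sigma(\sB)$ is connected through common facets. Indeed,
$\Gamma(\sB)$ is connected, intersecting cells share a vertex, and each cell has
a connected edge graph.

For any block $\sB$, take the lexicographically first vertex of the cells that
contain its centre, and let $\s_\sB$ be the corresponding simplex. If $\sB'$ is a
child of $\sB$, then $\s_\sB,\s_{\sB'}\in\Sigma(\sB)$. The \emph{track} from $\sB$
to $\sB'$ is the lexicographically first among the shortest chains of adjacent
simplices in $\Sigma(\sB)$ from $\s_\sB$ to $\s_{\sB'}$. By \eqref{eq:levels},
each simplex lies on at most $C$ tracks.

The \emph{type} of a node of level $j$ consists of $j$ and of its position
relative to the centre of the surrounding $(j+2)$-block. We number the types
$t=1,2,\dots$ in the order of increasing level, so that $t\le C2^{j/10}$ at level
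$j$. The vertices of a simplex $\s\in\Sigma(\sB)$ have distinct types, because
nodes of equal type and level $j$ are at least $2\ell_{j+2}$ apart. If $q\in\s$
has level $j$, then by \eqref{eq:levels} the parent of $\sB$ is contained in the
$(j+2)$-block around $q$. Consequently,
\begin{equation}\label{eq:type}
\begin{array}{l}
\text{if $q\in\s\in\Sigma(\sB)$ and $q^*$ has the type of $q$, the shift by $q^*-q$ maps}\\
\text{$\sB$ onto a block $\sB^*$, $\Sigma(\sB)$ onto $\Sigma(\sB^*)$, and the tracks from $\sB$}\\
\text{onto those from $\sB^*$. It preserves the levels of their nodes.}
\end{array}
\end{equation}

\subsubsection*{Step 2: the configuration and the flow}

Let $\eta>0$ be a small rational number. Until it is fixed, the constants do not
depend on it. For a type $t$ of level $j$ we put $u_t=(1,1/t)$,
$h_j=\eta^2\,2^{-\lceil(m/2+1/5)j\rceil}$ and
\[
A_t=\big\{(i+b_t)\,h_j\,u_t:\ i\in\ZZ,\ |i|\,h_j\le3\eta\big\}\subset\RR^2 ,
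\]
with numbers $b_t\in\left[0,1\right[$ to be chosen below. For a node $q$ of type
$t=t(q)$ let $\tilde q=q+(\eta/t,0,\dots,0)$, and define
\[
\xi=\bigcup_q\ \{\tilde q\}\times\big(A_{t(q)}+\ZZ^2\big).
\]
The points in the $q$-th term are said to lie \emph{above} $q$, and they inherit
its level and type. The sets $\{\tilde q\}\times(A_{t(q)}+i)$, $i\in\ZZ^2$, are
called \emph{clusters}. They have diameter at most $9\eta$ and, for small $\eta$,
mutual distance at least $c$. Every point of $\sB_k$ is within distance
$Cr_k=o(\ell_k)$ of a node, so $\xi\in\O^*$.

The perpendicular bisectors of consecutive points of $A_t$ are the
\emph{$t$-lines}. They cut the square $Y_0=[0,\eta]^2$ into strips of width at
most $2h_j$. We divide $Y_0$ into
$2^{\lceil mk/2\rceil}\times2^{\lfloor mk/2\rfloor}$ congruent
\emph{$k$-rectangles}, so that each $(k-1)$-rectangle consists of $2^m$
$k$-rectangles. Let $\sB$ be a $k$-block and $\s\in\Sigma(\sB)$. The lines of two
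types $t\ne t'$ occurring in $\s$ meet at an angle of at least
$c/(tt')\ge c2^{-k/5}$. So they form parallelograms of diameter at most
$C\eta^22^{-mk/2}$. For small $\eta$,
\begin{equation}\label{eq:mesh}
\text{this diameter is less than a tenth of each side of a $k$-rectangle.}
\end{equation}

For $y\in Y_0$, the squared distance from $(w,y)$ to the points above $q$ is
$|w-\tilde q|^2+\dist(y,A_{t(q)})^2$, and the last term is at most $C\eta^2$. By
\eqref{eq:margin}, for small $\eta$ there is a unique $w=w(\s,y)$ for which these
distances agree for all $q\in\s$. It lies within distance $C\eta$ of the
circumcentre of $\s$, and the points above all other nodes are strictly farther
from $(w,y)$.

We now fix $\eta$, small enough for the above and for Lemma \ref{lem:rigid}. We
then choose the $b_t$ successively so that no $t$-line passes through a crossing
of two lines of smaller types. At level $j$ this excludes at most $2^{Cj}$
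values. So $b_t$ can be taken rational with denominator at most $2^{Cj}$.

The lines of the $m+1$ types in $\s$ form an arrangement without triple points.
Let $y\in Y_0$ be one of its crossings. Then $(w(\s,y),y)$ has exactly $m+3=d+1$
nearest points in $\xi$: two above each of the two nodes whose lines cross at $y$,
and one above each other node of $\s$. They are affinely independent, since $\s$
spans $\RR^m$ and the two vectors $u_t$ span $\RR^2$. So they form a tile
$\tau(\s,y)\in\sD(\xi)$ with centre $(w(\s,y),y)$. These tiles and their translates
by $\{0\}\times\ZZ^2$ are called \emph{regular}. There are two ways of passing
from one to an adjacent one.
\begin{itemize}
\item[(i)] If $y,y'$ are consecutive crossings on a line of the arrangement of
$\s$, then $\tau(\s,y)$ and $\tau(\s,y')$ share a facet. It consists of the $d$
points nearest to $(w(\s,y''),y'')$ for $y''$ strictly between $y$ and $y'$, and
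it has points above all nodes of $\s$.
\item[(ii)] If $\s,\s'\in\Sigma(\sB)$ are adjacent and $y$ is a crossing of lines
of two types in $\s\cap\s'$, then $\tau(\s,y)$ and $\tau(\s',y)$ share a facet. It
consists of their $d$ points above $\s\cap\s'$.
\end{itemize}
Note that (ii) requires $\card(\s\cap\s')=m\ge2$.

For a set $e\subset\s$ of at least two nodes and a rectangle $Y$, consider the
crossings of the lines of the two smallest types in $e$. Let $y(e,Y)$ be the one
nearest to the centre of $Y$, ties being broken lexicographically. For a
$k$-block $\sB$ and a $k$-rectangle $Y$, $k\ge0$, put
$\tau(\sB,Y)=\tau(\s_\sB,y(\s_\sB,Y))$.

Let $\s_0,\dots,\s_n$ be the track from a $k$-block $\sB$ to a child $\sB'$. Let
$Y$ be a $k$-rectangle and $Y'\supset Y$ the $(k-1)$-rectangle containing it. Set
\[
y_0=y(\s_0,Y),\qquad y_i=y(\s_{i-1}\cap\s_i,Y)\ \ (1\le i\le n),\qquad
y_{n+1}=y(\s_n,Y').
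\]
The crossings $y_i$ and $y_{i+1}$ are joined by a path in the arrangement of $\s_i$
that stays in the interior of $Y'$. Indeed, by \eqref{eq:mesh} one can follow the
boundaries of the faces met by the segment between them. Among such paths with
the fewest edges we take the lexicographically first. By (i) and (ii), these paths
combine to a chain of adjacent regular tiles from $\tau(\sB,Y)$ to
$\tau(\sB',Y')$.

We send a flow of strength $2^{-m}$ along each of these chains and along their
$\ZZ^2$-translates. For $k\ge1$, as many chains end at the pair $(\sB,Y)$ as start
there, namely $2^m$. For $k=0$, there are $2^m$ that end and none that start. Call
the tiles $\tau(\sB,Y_0)$ of the $0$-blocks $\sB$, and their $\ZZ^2$-translates,
the \emph{sinks}. The total flow has the following properties.
\begin{itemize}
\item[(F1)] The net inflow is $1$ at each sink and $0$ at every other tile.
\item[(F2)] The flow through each facet is at most $C$.
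\item[(F3)] Suppose a shift in $\RR^m\times\ZZ^2$ maps a facet with nonzero flow
into $\xi$ and preserves the types of its points. Then the image is a facet with
the same flow in the same direction. Likewise, such a shift maps a sink to a sink.
\end{itemize}
For (F2), note that a chain through $\tau(\s,y)$ belongs to one of at most $C$
tracks, and to one of at most $2^m$ rectangles $Y$ for each track. Property (F3)
follows from \eqref{eq:type}. Indeed, once the tracks are given, the steps (i)
made within $\s$ depend only on the types in $\s$, and the steps (ii) only on the
types in $\s\cap\s'$.

\subsubsection*{Step 3: the potential}

For $x\in\xi$ of level $j$ let $U_x$ be the open ball of radius $\e_j=2^{-C_1j}$
around $x$, where $C_1$ is a large constant. These balls are disjoint. A
\emph{perturbation} of a subset of $\xi$ moves each of its points $x$ within
$U_x$.

\begin{lem}\label{lem:rigid}
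If $C_1$ is large enough, the following holds.

(a) Under every perturbation of $\xi$, the regular tiles remain Delaunay tiles and
keep their orientation.

(b) Let $S$ be a regular tile or one of its facets. Let $\iota:S\to\xi$ be
injective, and let $v\in\RR^d$ be such that
$(U_x+v)\cap U_{\iota x}\ne\emptyset$ for all $x\in S$. Then $\iota$ preserves
types and is the restriction of a shift in $\RR^m\times\ZZ^2$.
\end{lem}

\begin{proof}
(a) Consider $\tau(\s,y)$, where $\s\in\Sigma(\sB)$ and $\sB$ is a $k$-block. By
\eqref{eq:levels}, the points of $\xi$ within distance $2$ of its circumball have
levels between $k-1$ and $k+1$. Relative to the centre of $\sB$, their coordinates
are rationals with numerators and denominators bounded by $2^{Ck}$. The
orientation determinant of the tile is nonzero, and so are the determinants which
express that the other points lie outside its circumsphere. Hence they all have
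modulus at least $2^{-Ck}$. For large $C_1$, a perturbation does not change their
signs, and it moves the circumsphere by less than $1$.

(b) The set $S$ has at least $m+2$ points and lies above some $\s\in\Sigma(\sB)$,
which has $m+1$ nodes. So $S$ contains two points $x_1,x_2$ of one cluster, say
above a node $q$ of type $t$ and level $j$. Their images are within distance
$C\eta$ of each other, and thus also belong to one cluster, say above $q^*$. For
large $C_1$, the difference of two perturbed points of a cluster of any type $t$
has a $y$-component whose slope is within $1/(4t^2)$ of $1/t$. These ranges are
disjoint for different $t$. So $q^*$ has type $t$, and the $w$-component of $v$ is
within $2\e_j$ of $q^*-q$.

Let $\e$ be the largest radius of the balls $U_x$, $x\in S$. If $x\in S$ lies above
$q'\in\s$, then $q'+q^*-q$ is a node of the same level as $q'$, by
\eqref{eq:type}. Since the nodes are $c$-separated and $\eta$ is small, $\iota x$
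lies above this node. The offsets $\eta/t(\cdot)$ of these two nodes then differ
by at most $4\e$. For large $C_1$ this forces their types to agree.

It follows that, for $x\in S$ of type $t_x$ and level $j_x$,
\[
\iota x-x=(q^*-q,\ n_x+\lambda_xu_{t_x})\quad\text{with }
n_x\in\ZZ^2,\ \lambda_x\in h_{j_x}\ZZ,\ |\lambda_x|\le6\eta .
\]
All these vectors are within $2\e$ of $v$, so the $n_x$ coincide. For each $x\in S$
there is some $x'\in S$ of another type, and
$|\lambda_xu_{t_x}-\lambda_{x'}u_{t_{x'}}|\le4\e$. Hence
$|\lambda_x|\le Ct_xt_{x'}\e<h_{j_x}$ for large $C_1$. So $\lambda_x=0$.
\end{proof}

We define an alternating function $\psi$ on $(\RR^d)^d$ as follows. On an ordered
facet of $\xi$ with nonzero flow, and on all translates of its perturbations,
$\psi$ is equal to that flow, signed according to the orientation. Elsewhere
$\psi=0$. By Lemma \ref{lem:rigid}(b) and (F3), this is consistent. The function
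$\psi$ is measurable, shift-invariant and, by (F2), bounded. For a tile $\tau$ with
positively oriented vertices $x_0,\dots,x_d$ let
\[
\partial\psi(\tau)=\sum_{i=0}^d(-1)^i\,\psi(x_0,\dots,\widehat{x_i},\dots,x_d).
\]
We choose the sign convention for $\psi$ so that this is the net inflow. In any
tessellation, the common facet of two tiles enters their sums with opposite signs.
Finally, let $g(\tau)=1$ if $\tau$ is a translate of a perturbed sink, and
$g(\tau)=0$ otherwise. For $\beta>0$, our potential is
\[
\ph=\beta\,|\partial\psi-g| .
\]
It is bounded and nonnegative.

The sinks have only finitely many shapes. So, for large $C_1$, the tiles with
$g=1$ have circumradius at most $C$ and volume at least $c$. In particular
$g\le C\alpha$, and in any configuration at most $C$ Delaunay tiles with $g=1$ have
their centre in a given unit cube.

We claim that
\begin{equation}\label{eq:ground}
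\partial\psi=g\quad\text{on $\sD(\o)$, for every generic perturbation $\o$ of $\xi$.}
\end{equation}
Indeed, by Lemma \ref{lem:rigid}(b) and (F3), the only $d$-subsets of $\o$ with
$\psi\ne0$ are the perturbed facets with nonzero flow, and the only tiles in $\o$
with $g=1$ are the perturbed sinks. By Lemma \ref{lem:rigid}(a), both tiles of
$\sD(\o)$ at such a facet are perturbed regular tiles. So \eqref{eq:ground} is a
restatement of (F1).

\subsubsection*{Step 4: the Gibbs measure}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
A dilation of space changes the activity by an arbitrary factor, rescales the
argument of $\ph$ and multiplies $F$ by a constant. So it suffices to treat one
value of $z$.

Let $\L$ be the interior of the cube $\sB_n\times[-\ell_n,\ell_n]^2$. The points of
$\xi$ in $\L$ have level at most $n+1$. Since $m\ge2$, the number of those of
level $j$ is at most
\[
C\,\ell_n^2\cdot2^{m(n-j)}\cdot2^{j/10}\cdot2^{(m/2+1/5)j}\le C\,|\L|\,2^{-j/2},
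\]
and each of them has $|U_x\cap\L|\ge2^{-Cj}$. Hence the $\Pi^z_\L$-probability that
$\zeta$ is a perturbation of $\xi_\L$ equals
\[
e^{-z|\L|}\prod_{x\in\xi_\L}z\,|U_x\cap\L|\ \ge\ e^{-a|\L|},
\]
where $a>0$ depends only on $z$ and $d$. As boundary condition we take a generic
perturbation $\o\subset\L^c$ of $\xi_{\L^c}$. It is admissible, and
\eqref{eq:ground} gives $Z_{\L,\o}\ge e^{-a|\L|}$ for every $\beta$. So
$Q_n=G_{\L,\o}$ satisfies
\begin{equation}\label{eq:apriori}
I_\L(Q_n;\Pi^z)+\int H_{\L,\o}\,dQ_n=-\log Z_{\L,\o}\le a|\L| .
\end{equation}

Let $\zeta\cup\o$ be generic, and sum $\partial\psi$ over its tiles with
$B(\tau)\cap\L\ne\emptyset$. All terms cancel, except for those of the facets that
belong to exactly one tile with $B(\tau)\cap\L=\emptyset$. By \eqref{eq:frozen},
the sum therefore does not depend on $\zeta$. When $\zeta$ is a perturbation of
$\xi_\L$, it counts sinks, by \eqref{eq:ground}. As $\sB_n$ contains $2^{mn}$
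$0$-blocks, the sum is at least $c_0|\L|$ for large $n$, where $c_0>0$ depends only
on $d$. Thus, for almost all $\zeta$,
\begin{equation}\label{eq:forced}
\sum_{\tau\in\sD(\zeta\cup\o):\,B(\tau)\cap\L\ne\emptyset}g(\tau)
\ge c_0|\L|-H_{\L,\o}(\zeta)/\beta .
\end{equation}

We set $\beta=3a/c_0$ and shift each cube $\L$ to the origin. Since
$H_\L\le H_{\L,\o}$, the bound \eqref{eq:apriori} and Lemma \ref{lem:average}
provide a cluster point $P\in\cP_\Th$ of the spatial averages $\bar Q_n$ with
$F(P)\le a$. The number of Delaunay tiles with $g=1$ and centre in $\L_1$ is a
bounded local function. So \eqref{eq:apriori} and \eqref{eq:forced} imply that
\begin{equation}\label{eq:sinks}
\int g\,d\mu_P\ge c_0-a/\beta=2c_0/3 .
\end{equation}
In particular $P\ne\delta_\emptyset$. By \eqref{eq:frozen} the Gibbs distributions
are consistent, so that $\int f_{\D,r}\circ\vartheta_x\,dQ_n=0$ whenever
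$\L_r+x\subset\L$. Hence $\int f_{\D,r}\,dP=0$, and Lemma \ref{lem:dlr} shows that
$P^*=P(\,\cdot\,|\O^*)$ belongs to $\sG_\Th(z,\ph)$.

Since $g\le C\alpha$, it follows from \eqref{eq:angle} and \eqref{eq:sinks} that
$z(P^*)\ge z(P)\ge c_1$, where $c_1>0$ depends only on $d$. Take $z<c_1/e$. Then
\eqref{eq:Iu} with $u=z(P^*)$ gives
\[
F(P^*)\ge I_z(P^*)\ge z+u\big(\log(u/z)-1\big)>z=F(\delta_\emptyset).
\]
So $P^*$ is not a minimiser.

Finally, suppose that $P^*$ were tempered, so that $\|\mu_P\|<\infty$. Sum
$\partial\psi$ over the tiles with centre in $\L_s$. After cancellation, this sum
is bounded by a constant times the number of those among them that are adjacent to
a tile with centre outside $\L_s$. By dominated convergence, this number has
$P$-mean $o(s^d)$. Hence $\int\partial\psi\,d\mu_P=0$. But then \eqref{eq:sinks}
gives
\[
a\ge\Phi(P)\ge\beta\int(g-\partial\psi)\,d\mu_P\ge2a,
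\]
a contradiction. So $P^*$ is not tempered.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BEG} M. Bern, D. Eppstein and J. Gilbert, Provably good mesh generation.
\emph{J. Comput. System Sci.} 48 (1994), 384--409.

\bibitem{BDG} J.-D. Boissonnat, R. Dyer and A. Ghosh, Delaunay stability via
perturbations. \emph{Internat. J. Comput. Geom. Appl.} 24 (2014), 125--152.

\bibitem{D16} D. Dereudre, Variational principle for Gibbs point processes with
finite range interaction. \emph{Electron. Commun. Probab.} 21 (2016);
arXiv:1506.05000.

\bibitem{DDG} D. Dereudre, R. Drouilhet and H.-O. Georgii, Existence of Gibbsian
point processes with geometry-dependent interactions. \emph{Probab. Theory Related
Fields} 153 (2012), 643--670.

\bibitem{DG} D. Dereudre and H.-O. Georgii, Variational characterisation of Gibbs
measures with Delaunay triangle interaction. \emph{Electron. J. Probab.} 14 (2009),
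2438--2462; arXiv:0906.2153.

\bibitem{Eri} J. Erickson, Nice point sets can have nasty Delaunay triangulations.
\emph{Discrete Comput. Geom.} 30 (2003), 109--132.

\bibitem{G} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, 2nd ed.
De Gruyter, Berlin, 2011.

\bibitem{GZ} H.-O. Georgii and H. Zessin, Large deviations and the maximum entropy
principle for marked point random fields. \emph{Probab. Theory Related Fields} 96
(1993), 177--204.

\bibitem{JKSZ} B. Jahnel, J. K\"oppl, Y. Steenbeck and A. Zass, The variational
principle for a marked Gibbs point process with infinite-range multibody
interactions. arXiv:2408.17170.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem{Pre} C. Preston, \emph{Random Fields}. Lecture Notes in Math. 534,
Springer, Berlin, 1976.

\bibitem{Rue} D. Ruelle, Superstable interactions in classical statistical
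mechanics. \emph{Comm. Math. Phys.} 18 (1970), 127--159.

\bibitem{Rup} J. Ruppert, A Delaunay refinement algorithm for quality
2-dimensional mesh generation. \emph{J. Algorithms} 18 (1995), 548--585.

\bibitem{SW} R. Schneider and W. Weil, \emph{Stochastic and Integral Geometry}.
Springer, Berlin, 2008.

\end{thebibliography}
\end{document}
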